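\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\Prym}{\mathbb{P}r}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Proof}{\noindent{\sc Proof:} }
\newcommand{\EndProof}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Hurtubise--Markman\\[3pt]
correspondence for Prym varieties}
\end{center}
\begin{center}
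Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Near one of its tori, an algebraically integrable system is a Lagrangian
fibration by Abelian varieties over a ball $U$. In many examples the tori
are built from a family of curves $\bS\to U$, and one can hope to recognise
the system from a space of small dimension containing all of these curves.
For Jacobians, Hurtubise \cite{Hu} obtained a symplectic surface in this way
whenever the pull-back of the symplectic form by the Abel map has square zero.

Hurtubise and Markman \cite{HM} extended this to the generalised Prym
varieties attached to a finite group $W$ which acts on the curves $S_u$ and
on a lattice $\chi$ of rank $v$. Put $V=\chi\otimes\CC$. The Abel map now
produces a $V^*$-valued two-form $\beta$ on $\bS$, and the system has
{\em rank two} if $\beta\wedge\beta=0$. Their main result is a correspondence
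\[
\begin{pmatrix}\text{rank two systems}\\ \text{of Prym varieties}\end{pmatrix}
\quad\longleftrightarrow\quad
\begin{pmatrix}\text{$(v+1)$-folds with an invariant}\\
\text{$V^*$-valued two-form}\end{pmatrix},
\]
made up of Theorems 1.1, 1.2 and 1.3 of \cite{HM}. We give a short proof of
all three. The conditions A, \^B, B$'$ and R are recalled in section
\ref{sec-foliations}, and $(W,V)$-Lagrangian fibrations in section
\ref{sec-fibrations}. In the first two theorems, $U$ may be shrunk around a
given point $0$.

\begin{thm}\label{thm-quotient}
Let $\Prym\to U$ be a rank two system satisfying A and \^B.

(i) There are a complex $W$-manifold $X$ of dimension $v+1$, a closed,
invariant, generically non-degenerate $V^*$-valued two-form $\Omega$ on $X$,
and an equivariant submersion $r:\bS\to X$ which embeds every $S_u$ and
satisfies $r^*\Omega=\beta$.

(ii) If $v>2$, then $X$ has an invariant foliation of codimension one, and
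$\Omega$ induces a bundle map $T_L\to N_L^*\otimes V^*$, where $T_L$ and
$N_L$ are the tangent and normal bundles of the leaves.
\end{thm}

This is proven in section \ref{sec-prym}, along the lines of \cite{HM}. A
fact about incident lines replaces two inductions, and $X$ is realised as a
transversal, so that it is visibly Hausdorff. The foliation comes from a
hyperplane field $\cF$ on $\bS$, which exists as soon as $v\ge2$. Section
\ref{sec-rigidity} uses it to prove:

\begin{thm}\label{thm-rigidity}
For a rank two system satisfying A, B$'$ and R, the curves $S_u/W$ are all
isomorphic to one curve $\Sigma$. Suppose that $\cF$ is a foliation, as it
always is if $v>2$ or if $\Sigma$ has genus at least two. Then there is a
$(W,V)$-Lagrangian fibration $X\to\Sigma$, and the curves $S_u/W$ are
sections of $X/W\to\Sigma$.
\end{thm}

In \cite{HM} this comes from a study, on $X$, of weights, normal bundles,
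orders of tangency, and intersections of leaves with orbits. We check
directly, using the parity of a one-form, that $\cF$ is a holomorphic
connection on $\bS/W\to U$. The corresponding splitting is stated without
proof in \cite[Proposition 3.5]{HM}, and is deduced from rigidity in the
proof of \cite[Proposition 4.2]{HM}. Our two uses of condition R correspond
to \cite[Lemmas 2.10 and 3.3]{HM}.

Section \ref{sec-converse} proves the converse in its detailed form
\cite[Proposition 5.5, Theorem 5.11]{HM}, which allows multiple fibres and
stabilisers of any order.

\begin{thm}\label{thm-converse}
Let $\pi:X\to\Sigma$ be a $(W,V)$-Lagrangian fibration with form $\Omega$.
The smooth invariant curves $S\subset X$ on which $W$ acts faithfully, with
quotient map $\pi|_S$, are parametrised by a manifold $U$, and
$T_uU=H^0(S_u,K_{S_u}\otimes V^*)^W$. Their relative Picard variety
$\bJ^\bullet$ has a unique closed additive $V^*$-valued two-form whose
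pull-back by the Abel map of each degree $d\ge1$ is
$\sum_{i=1}^d\pr_i^*\Omega$. This form is invariant. It induces a closed,
invariant, additive form on $\bJ^\bullet\otimes\chi$, whose restriction makes
$\Prym\to U$ a rank two integrable system.
\end{thm}

The saving is largest here. The proof in \cite{HM} gets the smoothness of $U$
from the $T^1$-lifting theorem and the two-form from a Koszul symmetry of
extension classes. It extends the form to all degrees with an auxiliary
divisor, and refers to the arguments of \cite{DM1} for the Abel map identity,
on which closedness depends. We replace each of these steps by Stokes'
theorem, and identify the normal bundle by one determinant.

The ingredients have precedents. Descending the form of $T^*U$ along a
lattice of closed one-forms is the action-angle construction, used in this
way by Donagi and Markman \cite[Theorems 2 and 3]{DM2}. Its link with Abelian
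integrals is familiar from separation of variables \cite{KP,Hu2}. For Hitchin
systems, the map $\kappa$ below is the derivative of the Seiberg--Witten
differential \cite{HHP,BD}. That closed forms annihilate obstructions is the
semiregularity principle \cite{Bl}; see \cite{Cl} for a $C^\infty$ approach,
and \cite{Ni} for a use of Stokes' theorem for curves on surfaces. None of
these results, and no result of \cite{HM}, is assumed.

Two hypotheses of Theorem \ref{thm-rigidity} are stated in the form in which
the proof in \cite{HM} uses them. First, that proof works with the leaves of
$\cF$, so for $v=2$ we have made their existence explicit. Second, the
printed regularity condition can be read more weakly than it is applied
there. Section \ref{sec-examples} shows by example that the theorem fails
without the first proviso, and also with the weaker reading of condition R.
That section is not needed for the proofs.

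\section{Prym varieties}\label{sec-prym}

\subsection{Notation}

Forms are holomorphic unless we say otherwise, and curves are compact and
connected.
\begin{itemize}
\item[-] $W$ acts faithfully on $\chi$ and on each fibre $S_u$ of a smooth
family of curves $p:\bS\to U$.
\item[-] $\bJ^\bullet=\bigsqcup_d\bJ^d$ is the relative Picard variety, and
$A:\bS\to\bJ^1$ is the Abel map $x\mapsto\cO(x)$.
\item[-] $\cH$ is the bundle with fibres $\cH_u=H^0(S_u,K_{S_u}\otimes V^*)^W$.
\item[-] $\Prym$ is the identity component of $(\bJ^0\otimes\chi)^W$. Its
fibres are the tori $\cH_u^*/(H_1(S_u,\ZZ)\otimes\chi)^W$.
\item[-] A $V^*$-valued form $\beta$ has components $\beta_a$, $a\in V$.
Given dual bases $e_i,e^i$, we write $\beta_i=\beta_{e_i}$. The {\em null
space} of a two-form is the common kernel of its components.
\end{itemize}
The stabiliser of a point $x\in S_u$ acts faithfully on $T_xS_u$, so it is
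cyclic, of order $m$ say. By averaging we get coordinates $(z,u)$ on $\bS$,
with $z(x)=0$, in which a generator acts by $(\zeta z,u)$, where
$\zeta=e^{2\pi i/m}$. Thus $\cC=\bS/W$ is a smooth family of curves, with
fibre coordinate $t=z^m$. When $m=2$ we speak of even and odd forms, and
write $V_0$, $V_1$ for the even and odd parts of $V$.

\subsection{Two-forms and periods}

Let $Z\to U$ be a family of curves or of complex tori, and let $\beta$ be a
closed two-form on $Z$ with isotropic fibres. (For curves the isotropy is
automatic.) For $\xi\in T_uU$, the holomorphic one-form
\[
\kappa_\beta(\xi)=\beta(\,\cdot\,,\tilde\xi)|_{Z_u}
\]
does not depend on the local lifts $\tilde\xi$ of $\xi$. Let
$\gamma:[0,1]\times B\to Z$ be a smooth family of paths in the fibres, lying
over a map $h:B\to U$. Integrating $\gamma^*\beta$ over $[0,1]$ gives the
one-form $\theta_\gamma(\xi)=\int_{\gamma(\cdot,b)}\kappa_\beta(h_*\xi)$,
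$\xi\in T_bB$. Since $\beta$ is closed, Stokes' theorem gives
\begin{equation}\label{eq-stokes}
d\theta_\gamma=\gamma(1,\cdot)^*\beta-\gamma(0,\cdot)^*\beta.
\end{equation}
We shall apply this to rays, to loops, and to paths from a base point.

Call a form $\omega$ on a family of commutative groups {\em additive} if
$(f+g)^*\omega=f^*\omega+g^*\omega$ for any two maps $f,g$ into the family
lying over the same map to $U$. This is the compatibility with the group
structure of \cite[Definition 2.3]{HM}. (The minus sign there should be a
plus, as restriction to the zero section shows.)

\begin{lemma}\label{lemma-tori}
Let $E/\Lambda\to U$ be a family of complex tori. A closed two-form $\omega$
on it is additive if and only if the fibres and the zero section are
isotropic. Such forms correspond bijectively, by $\omega\mapsto\kappa_\omega$,
to the bundle maps $\kappa:TU\to E^*$ whose periods
$\langle\kappa,\lambda\rangle$ are closed one-forms for all local sections
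$\lambda$ of $\Lambda$. The form is symplectic if and only if $\kappa$ is an
isomorphism.
\end{lemma}

\Proof
Given $\kappa$, let $\theta$ be the one-form on $E$ whose value at $e$ is the
pull-back from $U$ of $\langle\kappa,e\rangle$. In linear fibre coordinates,
$\theta=\sum y_i\kappa_{ij}(u)\,du_j$. It is additive, and translation by
$\lambda$ adds $\langle\kappa,\lambda\rangle$ to it. So $d\theta$ descends to
$E/\Lambda$ exactly when the periods are closed. From the formula, $d\theta$
induces $\kappa$, and is everywhere non-degenerate exactly when $\kappa$ is
invertible.

If $\omega$ has isotropic fibres and zero section, then (\ref{eq-stokes}) for
the rays $s\mapsto se$ says that its pull-back to $E$ is $d\theta$, with
$\kappa=\kappa_\omega$. Finally, let $\omega$ be additive. It vanishes on the
zero section because $0+0=0$. It vanishes on a fibre because its pull-back by
the addition map of that fibre has no mixed terms.
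\EndProof

\begin{prop}\label{prop-abel}
The map $\Theta\mapsto\beta=A^*\Theta$ is a bijection from closed additive
two-forms on $\bJ^\bullet$ to closed two-forms on $\bS$. It satisfies
$\kappa_{\Theta|\bJ^0}=\kappa_\beta$.
\end{prop}

\Proof
The statement is local on $U$, so choose a section $s$ of $p$. It identifies
$\bJ^\bullet$ with $\bJ^0\times\ZZ$ and $A$ with $(A_s,1)$, where
$A_s(x)=\int_{s(p(x))}^x$. The closed additive forms are then those equal to
$\Theta^0+n\sigma$ in degree $n$, with $\Theta^0$ as in Lemma \ref{lemma-tori}
and $\sigma$ a closed two-form on $U$. We must solve
\[
A_s^*\Theta^0+p^*\sigma=\beta.
\]
Pulling back by $s$ forces $\sigma=s^*\beta$. Since $A_s$ identifies the
one-forms on a curve with those on its Jacobian, the equation also forces
$\kappa_{\Theta^0}=\kappa_\beta$. This proves uniqueness.

By (\ref{eq-stokes}) for loops, $\kappa_\beta$ has closed periods, so it does
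define a form $\Theta^0=d\theta$. A local family $\gamma$ of paths from
$s(p(x))$ to $x$ lifts $A_s$ to $E$, and this lift pulls $\theta$ back to
$\theta_\gamma$. So (\ref{eq-stokes}) gives $A_s^*\Theta^0=\beta-p^*s^*\beta$.
\EndProof

Apply this componentwise to $V^*$-valued forms. By uniqueness, $\Theta$ is
invariant if and only if $\beta$ is; assume that they are. A basis $e_i$ of
$\chi$ gives projections $\pr_i:\bJ^\bullet\otimes\chi\to\bJ^\bullet$ and a
closed additive form $\sum\pr_i^*\Theta_i$. By additivity this form is
independent of the basis, and so it is invariant. Its restriction $\omega$ to
$\Prym$ has $\kappa_\omega=\kappa_\beta:TU\to\cH$.

\begin{defi}{\rm
A closed, invariant, additive $V^*$-valued two-form $\Theta$ on $\bJ^\bullet$
defines an {\em integrable system of Prym varieties} if $\omega$ is
symplectic. The system has {\em rank two} if $\beta_a\wedge\beta_b=0$ for all
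$a,b\in V$.}
\end{defi}

This is the setting of \cite[section 2]{HM}. Indeed, take any symplectic form
$\omega$ on $\Prym$ with Lagrangian fibres and zero section. By averaging
cycles, $\kappa_\omega$ has closed periods on all of $H_1\otimes\chi$. So by
Lemma \ref{lemma-tori}, $\omega$ comes from a unique invariant $\Theta$ on
$\bJ^0$. The extension to other degrees is the choice one makes in order to
pull back by $A$. We have proven:

\begin{cor}\label{cor-dictionary}
Rank two systems on the family $\bS\to U$ correspond bijectively to closed
invariant $V^*$-valued two-forms $\beta$ on $\bS$ such that
$\beta_a\wedge\beta_b=0$ for all $a,b$, and $\kappa_\beta:TU\to\cH$ is an
isomorphism.
\end{cor}

\subsection{The null foliation}\label{sec-foliations}

The following is essentially \cite[Proposition 2.7]{HM}, from which the
integrability argument is taken.

\begin{lemma}\label{lemma-lines}
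Let $\beta_1,\dots,\beta_v$ be two-forms with $\beta_i\wedge\beta_j=0$ for all
$i,j$. Near a point where their null space has codimension $v+1$, one has
$\beta_i=\phi_0\wedge\phi_i$ with $\phi_0,\dots,\phi_v$ pointwise independent.
For $v\ge2$ the hyperplane field $\cF=\ker\phi_0$ depends only on the span of
the $\beta_i$. For $v\ge3$ it is integrable if the $\beta_i$ are closed.
\end{lemma}

\Proof
At each point the non-zero $\beta_i$ are decomposable, and define pairwise
incident lines in the projectivised cotangent space. These span at most a
$\PP^v$. They span exactly a $\PP^v$ at the given point, hence also nearby.
Pairwise incident lines are concurrent or coplanar. Ours are therefore
concurrent: they are not coplanar if $v\ge3$, and there are at most two if
$v\le2$. This gives the normal form at each point. The kernel of
$\phi\mapsto(\phi\wedge\beta_i)_i$ then has constant rank, equal to one if
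$v\ge2$, so the $\phi_j$ can be chosen holomorphic.

If the $\beta_i$ are closed, then $\phi_0\wedge d\phi_0\wedge\phi_j=0$ for
$j=0,\dots,v$. A three-form annihilated by four independent one-forms is zero.
\EndProof

The conditions of \cite{HM} on a rank two system are as follows.

\medskip\noindent{\sc Condition A:} The null space of $\beta$ contains no
tangent line to a curve $S_u$.

\medskip\noindent{\sc Condition \^B:} The null space has codimension $v+1$ on
a dense open set, and extends from there to an invariant subbundle
$\cK\subset T\bS$. For $v\ge2$, the field $\cF$ extends in the same way.

\medskip\noindent{\sc Condition B$'$:} All stabilisers have order at most two.
At each point, either the null space has codimension $v+1$, or the point has
{\em type III}. The latter means that its stabiliser has order two, the forms
$\beta_a$ with $a\in V_0$ are divisible by $z$, and the null space has
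codimension $v+1$ once these components are divided by $z$.

\medskip\noindent{\sc Condition R:} Let $x$ be a point of the curve $S_0$.
\begin{itemize}
\item[(R1)] If $x$ has trivial stabiliser, the evaluation map
$\cH_0\to K_x\otimes V^*$ has rank at least two. In particular $v\ge2$.
\item[(R2)] If $x$ has non-trivial stabiliser and $S_0$ is tangent to $\cF$ at
$x$ ({\em type I\/}), some element of $\cH_0$ has a zero of order exactly one
at $x$.
\end{itemize}
This is \cite[Condition 3.1]{HM}, with (R2) as it is applied through
\cite[Lemma 3.3]{HM}.

\medskip\noindent{\sc Proof of Theorem \ref{thm-quotient}:}
By continuity, $\cK$ lies in the null space everywhere, so $\cK\cap TS_u=0$.
As $\beta$ is closed, $\cK$ is integrable on a dense set, hence everywhere.

Choose an invariant Riemannian metric on $\bS$. Along $S_0$, exponentiate a
small disc bundle in the orthogonal complement of $TS_0\oplus\cK$. This gives
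an invariant $C^\infty$ submanifold $X\supset S_0$, with tangent spaces
complementary to $\cK$. The exponential map of the leaves, $\cK|_X\to\bS$, is
equivariant, and is a diffeomorphism near the compact set $S_0$. After
shrinking $X$, we obtain an equivariant retraction $r$ of a neighbourhood of
$S_0$ onto $X$, whose fibres are balls in the leaves.

The local holomorphic first integrals of $\cK$ restrict to charts on $X$. They
make $X$ a complex $W$-manifold of dimension $v+1$, and $r$ a holomorphic
submersion. The form $\beta$ is closed and annihilates $\cK$, and the fibres
of $r$ are connected, so $\beta=r^*\Omega$. The null space of $\Omega$ is zero
on a dense open set. Since $r$ embeds $S_0$, it embeds the nearby curves. This
proves (i).

For $v>2$, Lemma \ref{lemma-lines} and continuity show that $\cF$ is
integrable, isotropic, and contains $\cK$. It therefore descends to an
invariant foliation of $X$ with isotropic leaves. Isotropy says that
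contraction with $\Omega$ maps $T_L$ into $N_L^*\otimes V^*$.
\EndProof

\section{Rigidity}\label{sec-rigidity}

\subsection{Fibrations over a curve}\label{sec-fibrations}

Let $W$ act faithfully on a connected manifold $X$ of dimension $v+1$, with
quotient $q:X\to Y$. Let $\pi:X\to\Sigma$ be an invariant map onto a curve,
and $\Omega$ a closed invariant $V^*$-valued two-form. Let $\Delta$ be the
reduced union of those components of the ramification divisor of $q$ which
lie in fibres of $\pi$. We combine Assumption 5.1 and Definition 5.2 of
\cite{HM}.

\begin{defi}{\rm
These data form a {\em $(W,V)$-Lagrangian fibration} if:
\begin{itemize}
\item[(L0)] $Y$ is smooth, $Y\to\Sigma$ is a submersion, and the reductions of
the fibres of $\pi$ are smooth;
\item[(L1)] the fibres are isotropic, that is, $d\pi\wedge\Omega=0$;
\item[(L2)] the map $\Omega:\Lambda^2TX\to\cO_X\otimes V^*$ is surjective away
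from $\Delta$;
\item[(L3)] along $\Delta$, its image is
$\{q^*(q_*[\cO_X(-\Delta)\otimes V^*])^W\}(\Delta)$.
\end{itemize}}
\end{defi}

Suppose that the stabiliser of $x\in X$ is generated by a reflection
$g(z,y)=(\zeta z,y)$ of order $m$, where $y=(y_1,\dots,y_v)$. Choose a basis of
$V$ with $ge_i=\zeta^{-k_i}e_i$ and $1\le k_i\le m$, so that
$g^*\Omega_i=\zeta^{k_i}\Omega_i$. The invariant $V^*$-valued functions
vanishing on $z=0$ are generated by the $z^{k_i}e^i$. So if $x\in\Delta$,
condition (L3) at $x$ reads:
\begin{itemize}
\item[(L3$'$)] the forms $\Omega_i/z^{k_i-1}$ are holomorphic, and linearly
independent at $x$.
\end{itemize}

Along a generic fibre $\pi^{-1}(a)$, (L1) and (L2) give
$\Omega=d\pi\wedge\phi$, where $\phi$ restricts to a closed coframe on the
fibre. This is the affine structure of \cite{HM}, modelled on
$T_a^*\Sigma\otimes V^*$.

\subsection{The connection}\label{sec-connection}

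\noindent{\sc Proof of Theorem \ref{thm-rigidity}:}
Near a point $x\in\bS$, take a basis of $V$ adapted to $V_0\oplus V_1$ if the
stabiliser is non-trivial. Put $\beta_i'=\beta_i/z$ if $x$ has type III and
$e_i\in V_0$, and $\beta_i'=\beta_i$ otherwise. By B$'$ and Lemma
\ref{lemma-lines}, $\beta_i'=\phi_0\wedge\phi_i$ with the $\phi_j$ independent.
So \^B holds, with $\cK=\bigcap_j\ker\phi_j$ and $\cF=\ker\phi_0$.

If the stabiliser is non-trivial, it preserves $\cF$. By averaging we can then
make $\phi_0$, and next each $\phi_i$, even or odd. At $x$, odd one-forms are
multiples of $dz$, and even ones annihilate $\partial_z$. By independence and
condition A, {\em exactly one of $\phi_0,\dots,\phi_v$ is odd}.

Regard $\xi\in T_0U$ as a constant vector field in the coordinates $(z,u)$.
By Corollary \ref{cor-dictionary}, every element of $\cH_0$ is some
$\kappa_\beta(\xi)$. When $\beta'=\beta$, its components are
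\begin{equation}\label{eq-kappa}
\kappa_\beta(\xi)_i=
\bigl(\phi_0(\partial_z)\phi_i(\xi)-\phi_0(\xi)\phi_i(\partial_z)\bigr)\,dz.
\end{equation}
We claim that near each $x\in S_0$, some multiple of $\phi_0$ is a holomorphic
form
\begin{equation}\label{eq-connection}
dt+\sum_jb_j(t,u)\,du_j.
\end{equation}

{\em Trivial stabiliser.} If $\phi_0(\partial_z)$ vanished at $x$, the values
of (\ref{eq-kappa}) at $x$ would all be proportional to
$(\phi_i(\partial_z))_i$, contrary to (R1). So we may divide $\phi_0$ by
$\phi_0(\partial_z)$.

{\em $\phi_0$ odd.} Here $\phi_0=f\,dz+z\sum c_j\,du_j$, where $f,c_j$ are
functions of $(t,u)$ and $f(x)\ne0$. The required multiple is
$2z\phi_0/f=dt+2t\sum(c_j/f)\,du_j$.

{\em $\phi_0$ even.} Here $\phi_0=f\,dt+\sum c_j\,du_j$, with $f,c_j$ functions
of $(t,u)$, and $x$ has type I. As $v\ge2$, some $\beta_i'$ is even. At a
point of type III all are odd, so $\beta'=\beta$. By (R2), choose $\xi$ so that
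$\kappa_\beta(\xi)$ has a simple zero at $x$. The component of
(\ref{eq-kappa}) with $\phi_i$ odd shows that $\phi_0(\xi)$ vanishes at $x$.
Being even, it is $O(z^2)$ on $S_0$. Hence
$\kappa_\beta(\xi)_i=(2zf\phi_i(\xi)+O(z^2))\,dz$ for all $i$. So $f(x)\ne0$,
and we may divide $\phi_0$ by $f$.

This proves the claim. After shrinking $U$, the kernels of the forms
(\ref{eq-connection}) make up a holomorphic hyperplane field on $\cC$,
transverse to the compact fibres. Lift the coordinate vector fields of $U$ to
it. Their flows, taken one after another, give an isomorphism
$\cC\cong\Sigma\times U$ with $\Sigma=S_0/W$. The brackets of these lifts are
holomorphic vector fields along the fibres, so they vanish if $\Sigma$ has
genus at least two. Thus $\cF$ is integrable in that case, as it is for $v>2$.

Suppose now that $\cF$ is integrable. Then the slices $\{a\}\times U$ are the
leaves of (\ref{eq-connection}). The map $\tilde\pi:\bS\to\cC\to\Sigma$ is
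constant along $\cK$, so, constructing $X$ as before, we have
$\tilde\pi=\pi\circ r$. By condition A, a non-trivial stabiliser acts on
$T_xX=T_x\bS/\cK_x$ as a reflection, and an odd coordinate on $X$ pulls back
to a unit times $z$. So $Y$ is smooth. Since $\cC\to\Sigma$ factors through
$Y$, the map $Y\to\Sigma$ is a submersion, and the $S_u/W$ are sections of it.
Clearly (L1) holds.

In the first and third cases, $d\tilde\pi$ is a unit times $\phi_0$. So $\pi$ is
a submersion, and the independence of the $\beta_i$ is (L2). These points are
not on $\Delta$, since an even $\phi_0$ is not proportional to $dz$ at $x$.
In the second case $t=0$ is a leaf, so $\tilde\pi$ is a unit times $z^2$. The
point lies on $\Delta$, and the reduced fibre is smooth. Here all the
$\beta_i'$ are odd, so $\beta_i'=\beta_i/z^{k_i-1}$, and their independence is
(L3$'$).
\EndProof

\section{From fibrations to integrable systems}\label{sec-converse}

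We use two classical theorems. First, if the quotient of $\CC^n$ by a finite
linear group is smooth, then the group is generated by elements fixing a
hyperplane pointwise \cite[Ch.~V, \S5]{Bo}. Second, flat families of compact
subspaces of a complex manifold are represented by a complex space, the Douady
space, whose tangent space at a submanifold $C$ is $H^0(C,N_C)$ \cite{Do}.

\subsection{The normal bundle}

Let $S\subset X$ be a curve as in Theorem \ref{thm-converse}, and $C=q(S)$. The
stabiliser of $x\in S$ is generated by reflections, since $Y$ is smooth, and
it acts faithfully on $T_xS$. So it acts trivially on the normal space. By
averaging we get coordinates $(z,y)$ in which $S=\{y=0\}$ and a generator is
$g(z,y)=(\zeta z,y)$. Then $(z^m,y)$ are coordinates on $Y$.

Thus $C$ is a section of $Y\to\Sigma$, the map $q$ is transverse to it, and
$N_S=q^*N_C$. Transversality is an open condition. So $S\mapsto C$ identifies
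our set of curves $U$ with an open subset of the Douady space of $Y$.

\begin{lemma}\label{lemma-normal}
The contraction $\nu\mapsto\Omega(\,\cdot\,,\nu)|_S$ is an isomorphism
$N_C\to(q_*K_S\otimes V^*)^W$.
\end{lemma}

\Proof
Near $q(x)$ the two bundles have frames $\partial/\partial y_j$ and
$z^{k_i-1}dz\otimes e^i$. So we must show that
$\det(\Omega_i(\partial_z,\partial_{y_j}))$, restricted to $S$, vanishes at $x$
to order exactly $\sum(k_i-1)$. For any coframe $\phi_0,\dots,\phi_v$,
expansion gives
\begin{equation}\label{eq-det}
\bigwedge_{i=1}^v\iota_{\partial_z}(\phi_0\wedge\phi_i)
=\phi_0(\partial_z)^{v-1}\;
\iota_{\partial_z}(\phi_0\wedge\dots\wedge\phi_v),
\end{equation}
and the last factor is a unit times $dy_1\wedge\dots\wedge dy_v$. Since $C$ is
a section, $\pi$ is a unit times $z^m-h(y)$ for some function $h$, in a
coordinate centred at $\pi(x)$.

If $x\in\Delta$, then $h=0$, and we can rescale $z$ so that $\pi=z^m$. By (L1)
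and (L3$'$), $\Omega_i=z^{k_i-1}dz\wedge\phi_i$ for a coframe
$dz,\phi_1,\dots,\phi_v$. Apply (\ref{eq-det}) with $\phi_0=dz$.

If $x\notin\Delta$, then $m=1$ or $h\not\equiv0$. The fibre through $x$ is thus
reduced, and (L0) gives $d\pi(x)\ne0$. By (L1) and (L2),
$\Omega_i=d\pi\wedge\phi_i$ for a coframe $d\pi,\phi_1,\dots,\phi_v$. By
averaging, we may assume $g^*\phi_i=\zeta^{k_i}\phi_i$. The eigenvalues of
$g^*$ on $T_x^*X$ are $\zeta,1,\dots,1$, so $(k_i)=(1,m,\dots,m)$ up to order.
Hence $\sum(k_i-1)=(v-1)(m-1)$, which is the order of
$(\partial\pi/\partial z)^{v-1}$ on $S$. Apply (\ref{eq-det}) with
$\phi_0=d\pi$.
\EndProof

\subsection{Smoothness of the space of curves}

\begin{lemma}\label{lemma-smooth}
The space $U$ is smooth.
\end{lemma}

\Proof
For $a\in V^W$ the form $\Omega_a$ is invariant. The coordinates above show
that it descends to a closed holomorphic form on $Y$ near $C$, which we also
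call $\Omega_a$. Let $f_a:N_C\to K_C$ be contraction with it. By Lemma
\ref{lemma-normal},
\[
H^1(C,N_C)=H^1(S,K_S\otimes V^*)^W=(V^*)^W=(V^W)^*.
\]
So a class in $H^1(C,N_C)$ vanishes if its images in $H^1(C,K_C)=\CC$ under all
the $f_a$ vanish.

Take a deformation of the section $C$ modulo $\epsilon^n$, $n\ge2$. Over small
discs in $\Sigma$, represent it by holomorphic families of sections
$\sigma_i(\epsilon)$. On overlaps,
$\sigma_i-\sigma_j=\epsilon^n\nu_{ij}+O(\epsilon^{n+1})$ in fibre coordinates,
where $(\nu_{ij})$ is a cocycle with values in $N_C$. Write
$\nu_{ij}=\nu_i-\nu_j$ with the $\nu_i$ of class $C^\infty$. The local families
$\sigma_i-\epsilon^n\nu_i$ agree modulo $\epsilon^{n+1}$. Thus the deformation
extends one step if the $\nu_i$ can be chosen holomorphic.

In any case, we can patch these families by a partition of unity, in a
$C^\infty$ tubular neighbourhood of $C$ fibred over $\Sigma$. For small real
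$\epsilon$ this gives global $C^\infty$ sections
$\tau_\epsilon=\sigma_i-\epsilon^n\nu_i+O(\epsilon^{n+1})$. In coordinates
$(t,y)$ on $Y$ with $t=\pi$, condition (L1) gives
$\Omega_a=dt\wedge\sum b_k\,dy_k$. Only $\bar\partial\tau_\epsilon$ contributes
to the pull-back of this form, so
\[
\tau_\epsilon^*\Omega_a=\epsilon^n\,\bar\partial f_a(\nu_i)+O(\epsilon^{n+1}).
\]
By Stokes' theorem,
$\int_\Sigma\tau_\epsilon^*\Omega_a=\int_\Sigma\tau_0^*\Omega_a=0$. So the
global form $\bar\partial f_a(\nu_i)$ has integral zero. Up to sign it is the
Dolbeault representative of $(f_a(\nu_{ij}))$. Hence the class of $(\nu_{ij})$
vanishes, and the deformation extends.

Every tangent vector to $U$ is therefore the velocity of a formal arc in $U$.
Embed the germ of $U$ in its tangent space. The lowest homogeneous part of a
non-zero element of its ideal would vanish on every vector. So the ideal is
zero.
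\EndProof

\subsection{The symplectic structure}

\noindent{\sc Proof of Theorem \ref{thm-converse}:}
By Lemma \ref{lemma-smooth} and transversality, the curves form a smooth
family $\bS\to U$, with an evaluation map $\ell:\bS\to X$. The form
$\beta=\ell^*\Omega$ is closed and invariant, and (L1) implies
$\beta_a\wedge\beta_b=0$. The map $\kappa_\beta:T_uU=H^0(C,N_C)\to\cH_u$ is the
one induced on global sections by Lemma \ref{lemma-normal}, so it is an
isomorphism. Proposition \ref{prop-abel} and Corollary \ref{cor-dictionary}
now give $\Theta$, the form on $\bJ^\bullet\otimes\chi$, and the rank two
system. The Abel map of degree $d$ is $\sum_{i=1}^dA\circ\pr_i$, so by
additivity it pulls $\Theta$ back to $\sum\pr_i^*\ell^*\Omega$.
\EndProof

\section{Examples}\label{sec-examples}

This section concerns the hypotheses of Theorem \ref{thm-rigidity}. By
Corollary \ref{cor-dictionary}, a system is specified by its form $\beta$.

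\subsection{A system without a foliation}

Let $f_1,f_2$ be quartics such that $f_1(x)f_2(x+1)$ has eight distinct roots.
For $u=(u_1,u_2)$ near $(1,1)$, let $S_u$ be the smooth curve
\[
y_1^2=f_1(x_1),\qquad y_2^2=f_2(x_2),\qquad x_2=x_1+u_1u_2.
\]
The group $W=(\ZZ/2)^2$ acts by signs on $(y_1,y_2)$ and on $\chi=\ZZ^2$. Put
$\alpha_i=dx_i/y_i$ and $\beta_i=\alpha_i\wedge du_i$. The forms
$\alpha_i\otimes e^i$ are a basis of $\cH_u$, and $\dim\bS=3$, so this is a
rank two system.

On $S_u$, the form $\alpha_1$ vanishes only where $y_2=0$, and its zeros are
simple. At these points $\beta_1=u_1\,du_1\wedge du_2/y_1\ne0$. The same holds
with the indices exchanged. So the null space of $\beta$ is zero everywhere,
and A, B$'$ and R hold. But $\phi_0=dx_1+u_2\,du_1=dx_2-u_1\,du_2$ is a contact
form. Hence $X=\bS$ has no fibration over a curve with isotropic fibres.

\subsection{The regularity condition}

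The wording of \cite[Condition 3.1]{HM} could be read as asking, in place of
(R2), only that a $V_0$-{\em component} of some element of $\cH_0$ have a
simple zero at $x$. The condition is imposed there on a single curve
\cite[Proposition 3.2]{HM}. With this weaker reading, rigidity fails.

Put $e=x^3+1$. Let $u=(a,b,c)$ be near $(3,b_0,0)$, where $b_0\ne0$ is small,
and let $C_u$ be the elliptic curve $w^2=(x-c)e$. Let $S_u\to C_u$ be the cover
on which the cubic
\[
T^3+PT+Q,\qquad P=\frac{x-a}{e},\qquad Q=\frac2e+\frac{bw}{e^2},
\]
has ordered roots $\eta=(\eta_1,\eta_2,\eta_3)$. Let $W$ be the symmetric
group, $V^*$ the space of triples with sum zero, and $\beta=dx\wedge d\eta$.
On the central curve $C_0$,
\[
e^3(4P^3+27Q^2)=4x(28x^2-9x+27)+108b_0w+27b_0^2x.
\]
This function has six simple zeros, all over $e\ne0,\infty$. One is $o=(0,0)$,
where the roots are $1,1,-2$. The cubic is irreducible, since a root $\eta_i$
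defined on $C_0$ would give a function $w\eta_i/x$ with just one simple pole.

Everywhere, $\beta$ is a unit times $d\tau\wedge d\lambda$ for a local
submersion $(\tau,\lambda):\bS\to\CC\times V^*$:
\begin{itemize}
\item[-] Where $e\ne0,\infty$, take $(x,\eta)$. Here $(x,w,a,b)$ are
coordinates on $\cC$, and $(x,P,Q)$ is a submersion because $b\ne0$.
\item[-] Near $e=0$, take $\tau=\sqrt e$ and $\lambda=\tau\eta$. The cubic for
$\lambda$ has distinct roots, and coefficients $x-a$ and $2\tau+b\sqrt{x-c}$.
\item[-] Near $x=\infty$, take $\tau=1/x$ and $x\eta=\eta^0+\tau\lambda$, where
$\eta^0$ lists the roots of $T^3+T+2$. The cubic for $x\eta$ has coefficients
$1-a\tau$ and $2\pm b\tau$ modulo $\tau^2$.
\end{itemize}
So B$'$ holds, and $\cF$ is integrable. At unramified points of $S_0$, the
function $\tau$ is a coordinate on the curve, which gives A and (R1). At
ramified points the difference of the colliding roots is a coordinate, which
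gives A. The triple cover has genus four, so $\dim\cH_u=4-1=3$. The derivatives
of $(P,Q)$ in $a,b,c$ at fixed $x$ are linearly independent functions, so
$\kappa_\beta$ is injective. We therefore have a rank two system.

At a ramified point, the $V_0$-component of $\beta$ is $dx\wedge d\eta_3$,
where $\eta_3$ is the simple root. This is a non-vanishing form on $\cC$. One
of $x,\eta_3$ is a coordinate on $C_0$: we take $x$ except at $o$, where
$\partial\eta_3/\partial w=-b_0/9$. So some contraction of this form is
non-zero on $C_0$, and has a simple zero on $S_0$. Thus the weaker reading
holds on $S_0$. Yet the modulus of $S_u/W=C_u$ varies with $c$.

\medskip
If regularity is imposed on every curve, the choice of reading can matter only
for elliptic quotients.

\begin{prop}
Suppose that A and B$'$ hold, that $\cF$ is integrable, and that (R1) holds on
every $S_u$. If $S_0/W$ is not elliptic, the conclusions of Theorem
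\ref{thm-rigidity} hold without any form of (R2).
\end{prop}

\Proof
We used (R2) only to exclude $f(x)=0$ in the even case of section
\ref{sec-connection}. Suppose that $f(x)=0$. By (R1), $f$ has no zeros off
$t=0$, so it vanishes along $t=0$. Taking $\phi_0=d\lambda(t,u)$, we get
$\lambda=c(u)+O(z^4)$. By (\ref{eq-kappa}), an element of $\cH_0$ which
vanishes at $x$ then vanishes to order at least three. In particular
$(q_*K_{S_0}\otimes V^*)^W$ is not generated by its sections. It is generically
generated, again by (\ref{eq-kappa}), so $S_0/W$ is not rational.

Consider polar parts $a_3z^{-3}+a_2z^{-2}+a_1z^{-1}$ at $x$, with $a_2\in V_0$
and $a_1,a_3\in V_1$, extended equivariantly to the orbit of $x$. Pairing with
$\cH_0$ imposes a single residue condition on them, which can be solved for
$a_1$. By Serre duality and averaging, there are equivariant meromorphic maps
$S_0\to V$ with poles only on this orbit, of order two and of order three, and
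with real leading coefficients. Compose them with a positive definite
invariant quadratic form. We obtain functions on $S_0/W$ with their only poles
at $q(x)$, of orders two and three. So the genus is at most one, and $S_0/W$
is elliptic.
\EndProof

For elliptic quotients, neither our argument nor that of \cite{HM} decides
whether the weaker reading suffices when it is imposed on every curve.

\end{document}
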